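# Transport of a repulsive Bose-Einstein condensate through a moving thin barrier: proof of a sharp critical velocity and the fastest inversion

Claude

*Autonomous unpublished manuscript*

## Abstract

Population inversion of a repulsive Bose-Einstein condensate (BEC) by a barrier shift is analyzed within the 3D time-dependent Gross-Pitaevskii equation, with no truncation in modes. The barrier is a thin sheet of strength $1/\varepsilon$. The interaction is arbitrary and stays fixed as $\varepsilon\to0$. It is proved that the condensate follows the barrier below an explicit, position-dependent critical velocity and cannot follow it above. Below the threshold, the transfer error and the residual oscillations are $O(\varepsilon)$, and the phase obeys the d.c. Josephson law. Above it, the populations freeze, at least while the bias stays below the lowest Bogoliubov frequency of the wells. Under the same bias condition, the shortest inversion time among all slow protocols is found, together with velocity profiles that approach it. The velocity gain over the ideal BEC is shown to be at least of order $1/\varepsilon$.

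## 1. Introduction

Moving a condensate from one well to another, quickly and without exciting it, is a basic task of matter-wave control. A simple method is to shift the barrier between the wells. One then needs to know how fast the barrier may move and which motion is best.

Nesterenko, Novikov and Suraud [1] studied this problem by solving the 3D Gross-Pitaevskii equation (GPE) numerically for one trap. They found that repulsion opens a wide interval of velocities with nearly complete inversion, three orders of magnitude above the velocities usable in the ideal BEC. The interval ends at a critical velocity, beyond which the completeness becomes negative. The transport resembles the d.c. Josephson effect, and a soft velocity profile reduces the final oscillations.

The underlying picture is due to Giovanazzi, Smerzi and Fantoni [2]. From a two-mode variational ansatz, supported by simulations, they obtained a pendulum in a washboard potential. They identified the critical velocity as the critical current divided by the displaced population per unit length. They also saw that the populations stay fixed on average above this velocity, apart from resonances with intrawell modes. Related work includes two-mode transport [3], experiments [4], static critical currents of high barriers [5, 6] and time-optimal control of nonlinear two-level models [7].

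To our knowledge, this dynamical picture has not been proved for the GPE. Rigorous two-mode reductions [8, 9] treat static traps and a nonlinearity that vanishes with the tunneling. Recently, Bachmann and Schraven [10] proved an adiabatic theorem for trapped repulsive condensates of any interaction strength (see [11] for small solutions). Their error is proportional to the driving rate, with a constant that depends on the gap of the mean-field Hamiltonian. Near the critical velocity this gap is itself of the order of the driving rate, so their theorem cannot locate the threshold.

The present study treats this regime for a thin barrier. It proves an adiabatic theorem valid at every velocity below the critical one, and shows that this range is sharp. It also solves the minimal-time problem for slow, nonresonant protocols and quantifies the gain over the ideal BEC. The main tool is an exact equation for a slightly modified well population, which controls the current carried by excitations of any energy.

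The setup and the basic estimates are given in Sec. 2. The results are proved and discussed in Sec. 3. Section 4 summarizes them and states their limits.

## 2. Calculation scheme

### 2.1. Trap setup and well populations

We use units $\hbar=m=\omega_x=1$ and normalize the order parameter to one. The GPE is

$$
i\partial_t\Psi=\Big[-\tfrac12\Delta+V+\varepsilon^{-1}\delta(x-x_0(t))+g|\Psi|^2\Big]\Psi,\qquad V=\tfrac12(x^2+\omega_y^2y^2+\omega_z^2z^2). \tag{1}
$$

Here $g>0$, except in Sec. 3.4. The transmission amplitude of the barrier at wave number $k$ has modulus close to $\varepsilon k$.

The barrier position is $x_0(t)=s(\tau)$, with $\tau=\varepsilon t$. A *protocol* is an $\varepsilon$-independent function $s\in C^2(\mathbb R)$ with Lipschitz second derivative, equal to $s_0>0$ for $\tau\le0$ and to $-s_0$ for $\tau\ge\mathcal T$. It need not be monotone. Its duration is $T=\mathcal T/\varepsilon$. Dots denote $t$-derivatives, and a subscript $\tau$ denotes a $\tau$-derivative. The soft profile of [1] is the protocol

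$$
s_\tau=-(4s_0/\mathcal T)\sin^2(\pi\tau/\mathcal T),\qquad 0\le\tau\le\mathcal T. \tag{2}
$$

Put $\Psi=e^{i\dot x_0(x-x_0)+i\gamma}\psi(x-x_0,y,z,t)$ with $\dot\gamma=(\dot x_0^2-x_0^2)/2$. Then

$$
i\partial_t\psi=H\psi+(fx+g|\psi|^2)\psi,\qquad H=-\tfrac12\Delta+V+\varepsilon^{-1}\delta(x), \tag{3}
$$

where $f=x_0+\ddot x_0=s+\varepsilon^2s_{\tau\tau}$. The wells $j=L,R$ are now the half-spaces $x<0$ and $x>0$. Their populations are $N_j$, and the imbalance is $z=N_L-N_R$. As in [1], the completeness is $P=-z(T)/z(0)$. The noise $A_d$ is the supremum minus the infimum of $N_R$ over $t\ge T$.

The $L^2$ scalar product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. On the plane $x=0$ they are $(\cdot,\cdot)$ and $\|\cdot\|_0$, and $\psi^0$ is the trace of $\psi$ on this plane. The energy space $\Sigma$ has the norm $\|\psi\|^2=\int|\nabla\psi|^2+(1+|\mathbf r|^2)|\psi|^2$. For functions with a jump at $x=0$, the integral is taken well by well. The energy is

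$$
\mathcal E_f(\psi)=\int\Big[\tfrac12|\nabla\psi|^2+(V+fx)|\psi|^2+\tfrac g2|\psi|^4\Big]+\varepsilon^{-1}\|\psi^0\|_0^2 .
$$

The initial state is the positive ground state of $\mathcal E_{s_0}$.

By a solution we mean a weak solution of (3), weakly continuous in $\Sigma$, with unit mass and

$$
\mathcal E_{f(t)}(\psi(t))\le\mathcal E_{s_0}(\psi(0))+\int_0^t\dot f\,\langle x\rangle\,dt,\qquad \langle x\rangle=\langle\psi,x\psi\rangle .
$$

The Galerkin method provides one, since $\Sigma$ embeds compactly in $L^2\cap L^4$. The results hold for every such solution.

The total variation of $f$ is bounded, so Gronwall's inequality gives

$$
\|\psi\|\le C,\qquad \|\psi^0\|_0^2\le C\varepsilon . \tag{4}
$$

Replacing $f$ by $s$ then gives

$$
\mathcal E_s(\psi(t))\le \bar E+C\varepsilon^2,\qquad \bar E=\mathcal E_{s_0}(\psi(0))+\int_0^\tau s_\tau\langle x\rangle\,d\tau . \tag{5}
$$

Throughout, $\varepsilon$ is small. The constants $c,C>0$ may depend on $g$, the trap and the protocol, but not on $\varepsilon$ or $t$.

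### 2.2. Isolated wells and phases

Fix $s$ and populations $n_R=n$, $n_L=1-n$, with $0<n<1$. Let $\varphi_j$ be the GPE ground state of mass $n_j$ in well $j$, for the potential $V+sx$ and a hard wall at $x=0$. It is unique and positive, by the convexity argument of [12]. It is smooth up to the wall and decays rapidly with its derivatives.

Let $\mu_j$ be its chemical potential and $p_j(y,z)>0$ its inward normal derivative at the wall. Define

$$
\Delta\mu=\mu_R-\mu_L,\qquad J=\tfrac12(p_L,p_R),\qquad A=\tfrac14\big(\|p_L\|_0^2+\|p_R\|_0^2\big). \tag{6}
$$

The total energy $e(n,s)$ of the two wells satisfies $\partial_ne=\Delta\mu$ and $\partial_se=X:=\sum_j\langle\varphi_j,x\varphi_j\rangle$.

We need the Dirichlet operators

$$
L_j^-=-\tfrac12\Delta+V+sx+g\varphi_j^2-\mu_j,\qquad L_j^+=L_j^-+2g\varphi_j^2 .
$$

Both have discrete spectrum. Since $\varphi_j>0$, the operator $L_j^-$ is nonnegative with kernel spanned by $\varphi_j$, and $L_j^+$ is strictly positive. By the implicit function theorem, $\varphi_j$ depends smoothly on $(n,s)$.

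Put $\kappa_j=(L_j^+)^{-1}\varphi_j>0$. Differentiating the stationary equation gives

$$
\frac{\partial\mu_j}{\partial n_j}=\frac1{2\langle\kappa_j,\varphi_j\rangle},\qquad \frac{\partial\mu_j}{\partial s}=\frac{\langle\kappa_j,x\varphi_j\rangle}{\langle\kappa_j,\varphi_j\rangle}.
$$

Thus $\Delta\mu$ increases strictly in both $n$ and $s$. The condition $\Delta\mu=0$ defines the equilibrium population $n_*(s)$ on a symmetric open interval, with $n_*'<0$ and $n_*(-s)=1-n_*(s)$. Protocols are required to stay in this interval. Primes denote total $s$-derivatives along the equilibrium curve.

The lowest Bogoliubov frequency of the isolated wells is

$$
\Omega(n,s)=\min_j\ \inf_{\alpha,\beta\perp\varphi_j}\frac{\langle\alpha,L_j^+\alpha\rangle+\langle\beta,L_j^-\beta\rangle}{2|\langle\alpha,\beta\rangle|}. \tag{7}
$$

It is positive and continuous.

Given a *reference* $(n,s)$, we decompose $\psi$ as is usual in modulation theory [13]. In well $j$,

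$$
\psi=e^{i\theta_j}u_j,\qquad u_j=\varphi_j+\eta_j,\qquad \theta_j=\arg\langle\varphi_j,\psi\rangle .
$$

Write $\eta_j=\alpha_j+i\beta_j$ with real $\alpha_j,\beta_j$. Then

$$
\langle\varphi_j,\beta_j\rangle=0,\qquad 2\langle\varphi_j,\alpha_j\rangle=N_j-n_j-\|\eta_j\|_2^2 . \tag{8}
$$

The phase difference is $\theta=\theta_R-\theta_L$. We also set

$$
\eta=(\eta_L,\eta_R),\qquad p=e^{i\theta_L}p_L+e^{i\theta_R}p_R,\qquad b=\psi^0-\tfrac\varepsilon2p ,
$$

so that $\|p\|_0^2/4=A+J\cos\theta$.

Let $q_j$ be the form of $L_j^-$ with no boundary condition:

$$
q_j(h,u)=\int_j\tfrac12\nabla\bar h\cdot\nabla u+(V+sx+g\varphi_j^2-\mu_j)\bar hu .
$$

Green's formula gives $q_j(h,\varphi_j)=-\tfrac12(h^0,p_j)$. Hence, for fixed real $h\in\Sigma$, Eq. (3) reads

$$
i\frac d{dt}\langle h,\psi\rangle=\frac{(h^0,b)}\varepsilon+\sum_je^{i\theta_j}\Big[\mu_j\langle h,u_j\rangle+q_j(h,\eta_j)+\langle h,2g\varphi_j^2\alpha_j+\rho_j\rangle\Big]. \tag{9}
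$$

The remainder is $\rho_j=g(\varphi_j|\eta_j|^2+2\varphi_j\alpha_j\eta_j+|\eta_j|^2\eta_j)+\varepsilon^2s_{\tau\tau}xu_j$. By (4) and Sobolev's inequality, $\|\rho_j\|_2\le C(\|\eta\|^2+\varepsilon^2)$.

Now let the reference be Lipschitz in $\tau$, and suppose $\langle\varphi_j,u_j\rangle\ge n_j/2$. Put $\nu_j=\dot\theta_j+\mu_j$. Take for $h$ a real function $\xi$ in the domain of $L_j^\pm$, extended by zero, and let $\xi_{\rm n}$ be its inward normal derivative. The real and imaginary parts of (9), multiplied by $e^{-i\theta_j}$, are

$$
-\langle\xi,\dot\beta_j\rangle=\nu_j\langle\xi,\varphi_j+\alpha_j\rangle+\langle L_j^+\xi,\alpha_j\rangle+\mathrm{Re}\big[\langle\xi,\rho_j\rangle-\tfrac12e^{-i\theta_j}(\xi_{\rm n},\psi^0)\big], \tag{10}
$$

$$
\langle\xi,\dot\varphi_j+\dot\alpha_j\rangle=\nu_j\langle\xi,\beta_j\rangle+\langle L_j^-\xi,\beta_j\rangle+\mathrm{Im}\big[\langle\xi,\rho_j\rangle-\tfrac12e^{-i\theta_j}(\xi_{\rm n},\psi^0)\big]. \tag{11}
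$$

Take $\xi=\varphi_j$ in (10). Using (8) and the trace inequality $\|\psi^0\|_0\le C\|\eta\|$, we obtain

$$
|\nu_j|\le C(\|\eta\|+\varepsilon^2),\qquad \dot\theta=-\Delta\mu+\nu_R-\nu_L . \tag{12}
$$

### 2.3. Energy estimates

Put $S=\|\eta\|^2+\varepsilon^{-1}\|b\|_0^2+\varepsilon^2$.

**Lemma 1.** *For $\psi$ in a bounded subset of $\Sigma$ and references in a compact set,*

$$
\mathcal E_s(\psi)=e+\sum_j\mu_j(N_j-n_j)-\varepsilon(A+J\cos\theta)+K,\qquad cS-C\varepsilon^2\le K\le CS. \tag{13}
$$

*Proof.* In well $j$, the bulk energy minus $\mu_j$ times the mass exceeds its value at $\varphi_j$ by

$$
q_j(u_j,u_j)+\tfrac g2\big\||u_j|^2-\varphi_j^2\big\|_2^2=K_j-\mathrm{Re}\,e^{-i\theta_j}(p_j,\psi^0),
$$

where $K_j=q_j(\eta_j,\eta_j)+\frac g2\||u_j|^2-\varphi_j^2\|_2^2$. Adding the barrier energy and completing the square gives the identity in (13), with $K=\varepsilon^{-1}\|b\|_0^2+K_L+K_R$. The upper bound follows from Sobolev's inequality.

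For the lower bound we drop the index $j$. There is an $M$ such that

$$
q(\zeta,\zeta)+M\|\zeta^0\|_0^2\ge c\|\zeta\|^2\qquad\text{for all }\zeta\perp\varphi .
$$

Otherwise there would be normalized $\zeta_k\perp\varphi$ with $q(\zeta_k,\zeta_k)+k\|\zeta_k^0\|_0^2\le1/k$. A weak limit of this sequence has zero trace, is orthogonal to $\varphi$ and has $q\le0$, so it vanishes. Then $\|\zeta_k\|_2\to0$, which contradicts $q(\zeta_k,\zeta_k)\ge c-C\|\zeta_k\|_2^2$.

Write $\eta=a\varphi+\zeta$ with $\zeta\perp\varphi$. By the choice of the phase, $a$ is real and $a\ge-1$. The identity

$$
|u|^2-\varphi^2=a(2+a)\varphi^2+2(1+a)\varphi\,\mathrm{Re}\,\zeta+|\zeta|^2
$$

therefore gives $|a|\le C(\||u|^2-\varphi^2\|_2+\|\zeta\|)$. Moreover, $q(\eta,\eta)=q(\zeta,\zeta)-a\,\mathrm{Re}(p_j,\zeta^0)$. Young's inequality now yields $K_j\ge c\|\eta_j\|^2-C\|\psi^0\|_0^2$. Finally, $\|\psi^0\|_0^2\le2\|b\|_0^2+C\varepsilon^2$, and the term $\varepsilon^{-1}\|b\|_0^2$ absorbs $C\|b\|_0^2$. ∎

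Apply the lemma at the reference $(n_*(s_0),s_0)$ to the normalized multiple of $\varphi_L+\varphi_R+\frac\varepsilon2e^{-x^2}(p_L+p_R)$. This trial function has $\theta=0$ and $S=O(\varepsilon^2)$. The ground state has no greater energy, so

$$
\theta(0)=0,\qquad K(0)\le C\varepsilon^2,\qquad S(0)\le C\varepsilon^2 . \tag{14}
$$

### 2.4. Josephson current

The current $\dot N_R$ involves $\partial_x\psi$ on the barrier, which the energy does not control. We therefore use a dressed population,

$$
\tilde N=\langle\psi,\hat N\psi\rangle,\qquad \hat N=\mathbf 1_{x>0}+\tfrac\varepsilon2\mathcal R\partial_x ,
$$

where $\mathcal R$ is the reflection $x\to-x$. The operator $\hat N$ is symmetric, and $\tilde N=N_R+O(\varepsilon)$. In the free linear problem, $2\hat N-1$ is proportional to a hidden supercharge of the delta potential found by Correa and Plyushchay [14].

**Lemma 2.** *Every solution satisfies the exact equation $d\tilde N/dt=\varepsilon F(\psi)$, where*

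$$
F(\psi)=\tfrac12\mathrm{Im}\langle\psi,\mathcal Rx\psi\rangle+\mathrm{Im}\langle\mathcal R\partial_x\psi,(fx+g|\psi|^2)\psi\rangle . \tag{15}
$$

*In particular, $|F|\le C$. Furthermore,*

$$
F=(J+J_1\Delta\mu)\sin\theta+\mathrm{Re}\big[e^{i\theta}\ell(\alpha,\beta)\big]+O(\|\eta\|^2+\varepsilon^2). \tag{16}
$$

*The number $J_1$ and the bounded linear functional $\ell$ depend only on the reference, and do so continuously.*

*Proof.* Choose an eigenbasis of $H$ in product form, and let $\xi(x)$ be the $x$-factor of one of its elements. Both $\xi$ and $\partial_x^2\xi$ are continuous at $0$, while $\partial_x\xi$ jumps by $2\xi(0)/\varepsilon$. Hence $\hat N\xi$ takes the value $\frac\varepsilon2\partial_x\xi(0+)$ on both sides of $0$, and its derivative jumps by $\partial_x\xi(0+)$. Thus $\hat N\xi$ obeys the matching condition of $H$.

Away from the barrier, $\mathcal R\partial_x$ commutes with $\Delta$, and $[\mathcal R\partial_x,V]=\mathcal Rx$. It follows that $[\hat N,H]=\frac\varepsilon2\mathcal Rx$ on finite sums of eigenfunctions.

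Let $\Pi_k$ project onto the first $k$ eigenfunctions. Put $\psi_k=\Pi_k\psi$ and $\mathcal W=fx+g|\psi|^2$. Then

$$
\frac d{dt}\langle\psi_k,\hat N\psi_k\rangle=\tfrac\varepsilon2\mathrm{Im}\langle\psi_k,\mathcal Rx\psi_k\rangle+2\,\mathrm{Im}\langle\hat N\psi_k,\Pi_k\mathcal W\psi\rangle .
$$

As $k\to\infty$, $\psi_k\to\psi$ in $\Sigma$ and $\Pi_k\mathcal W\psi\to\mathcal W\psi$ in $L^2$, with bounds uniform in time. The part $\mathbf 1_{x>0}$ of $\hat N$ drops out because $\mathcal W$ is real. This proves (15).

Replacing $f$ by $s$ costs $O(\varepsilon^2)$. Each term of (15) pairs one well with the other. Therefore $F=\mathrm{Re}[e^{i\theta}\Gamma(u_L,u_R)]$, where $\Gamma$ is a continuous polynomial on the energy spaces of the wells. Taylor expansion gives (16), once its value at $\eta=0$ is known.

At $\eta=0$ we have $F=\mathrm{Im}\langle\mathcal R\partial_x\psi,(V+\mathcal W)\psi\rangle$ and $(V+\mathcal W)\varphi_j=(\mu_j+\frac12\Delta)\varphi_j$. With $\check\varphi_L=\mathcal R\varphi_L$, this gives

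$$
F=-\sin\theta\int_{x>0}\Big[\partial_x\check\varphi_L\,(\mu_R+\tfrac12\Delta)\varphi_R+\partial_x\varphi_R\,(\mu_L+\tfrac12\Delta)\check\varphi_L\Big].
$$

The Laplacian terms integrate to $-J$. The other terms integrate to $\Delta\mu\int\varphi_R\partial_x\check\varphi_L$, which defines $-J_1\Delta\mu$. ∎

## 3. Results and discussion

Define the critical velocity $v^{\rm crit}$ and the reduced velocity $r$ by

$$
v^{\rm crit}(s)=\varepsilon w(s),\qquad w(s)=\frac{J(n_*(s),s)}{|n_*'(s)|},\qquad r(\tau)=-\frac{s_\tau}{w(s)}=-\frac{\dot x_0}{v^{\rm crit}(x_0)} . \tag{17}
$$

The function $w$ is even and is determined by the stationary states of the isolated wells. Equation (17) is the local form of the criterion proposed in [2].

### 3.1. Transport as a d.c. Josephson effect

**Theorem 1.** *Let $\max|r|<1$, and take the reference $(n_*(s),s)$. Then, for all $t\ge0$,*

$$
\|\eta\|\le C\varepsilon,\qquad |N_R-n_*(s)|\le C\varepsilon,\qquad |\theta-\arcsin r|\le C\varepsilon^{1/2}. \tag{18}
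$$

*In particular, $|1-P|\le C\varepsilon$ and $A_d\le C\varepsilon$. If $|r|<1$ holds only on $[0,\tau_1]$, then (18) holds on that interval.*

*Proof.* Put $\theta_*=\arcsin r$, $\vartheta=\theta-\theta_*$ and $I=n_*'s_\tau=J\sin\theta_*$. Write $\mu=\mu_L=\mu_R$. We work on the maximal time interval on which $|\vartheta|$ and $\|\eta\|_2$ stay below a small fixed constant. Both are continuous in time. We will often use $\varepsilon\|\eta\|\le S$.

*Step 1: the work done by the barrier.* The function $\chi_j=\varphi_j'$ satisfies

$$
L_j^+\chi_j=(\mu'-x)\varphi_j,\qquad 2\langle\chi_R,\varphi_R\rangle=-2\langle\chi_L,\varphi_L\rangle=n_*' .
$$

By (8), $\sum_j\langle\varphi_j,\alpha_j\rangle=O(S)$. Therefore

$$
\langle x\rangle-X=-2\sum_j\langle L_j^+\chi_j,\alpha_j\rangle+O(S).
$$

Apply (10) with $\xi=\chi_j$, use (12), and insert $\psi^0=b+\varepsilon p/2$. The result is

$$
\langle x\rangle-X=2\frac d{dt}\sum_j\langle\chi_j,\beta_j\rangle+n_*'\dot\theta-\varepsilon(A'+J'\cos\theta)-\sum_j\mathrm{Re}\,e^{-i\theta_j}(p_j',b)+O(S).
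$$

A direct bound on the term containing $b$ would be too weak. Instead we use (9) with $h_j=e^{-x^2}p_j'$. Together with (12) and $\|\dot h_j\|=O(\varepsilon)$, it gives

$$
e^{-i\theta_j}(p_j',b)=i\varepsilon\frac d{dt}\big[e^{-i\theta_j}\langle h_j,\psi\rangle\big]+O(\varepsilon\|\eta\|+\varepsilon^2).
$$

Consequently, there is a function $G$ such that

$$
\langle x\rangle-X=\dot G+n_*'\dot\theta-\varepsilon(A'+J'\cos\theta)+O(S),\qquad |G|\le CS^{1/2}. \tag{19}
$$

*Step 2: the washboard energy.* Insert (13), (14) and (19) into (5). Along the equilibrium curve, $e'=X$ and $\sum_j\mu_j(N_j-n_j)=0$. The terms with $A$ cancel. Integrate the terms with $\dot G$ and $\dot\theta$ by parts. With

$$
U(\theta,\tau)=-J\cos\theta-I\theta,\qquad W=U(\theta,\tau)-U(\theta_*,\tau),
$$

and $\partial_\theta U(\theta_*,\tau)=0$, we obtain

$$
K+\varepsilon W\le C\varepsilon S^{1/2}+C\int_0^{\hat\tau}S\,d\tau+\varepsilon\int_0^{\hat\tau}\big[\partial_\tau U(\theta,\tau)-\partial_\tau U(\theta_*,\tau)\big]d\tau . \tag{20}
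$$

Here $\hat\tau=\min(\tau,\mathcal T)$, and $\partial_\tau U$ is taken at fixed first argument. Terms of order $\varepsilon^2$ are included in $\varepsilon S^{1/2}$.

*Step 3: the term linear in $\vartheta$.* The last integrand in (20) equals

$$
(J_\tau\sin\theta_*-I_\tau)\vartheta+O(\vartheta^2)=-(\theta_*)_\tau J\cos\theta_*\,\vartheta+O(\vartheta^2).
$$

Lemma 2 expresses the same combination as a derivative:

$$
J\cos\theta_*\,\vartheta=(\tilde N-n_*)_\tau+O(\vartheta^2+S^{1/2}).
$$

We have $|\tilde N-n_*|\le CS^{1/2}$. Also, $(\theta_*)_\tau$ is Lipschitz and vanishes outside $(0,\mathcal T)$. One more integration by parts thus bounds the last term of (20) by $C\varepsilon S^{1/2}+C\int_0^{\hat\tau}(S+\varepsilon\vartheta^2)\,d\tau$.

*Step 4: conclusion.* Since $\cos\theta_*\ge c$, we have $W\ge c\vartheta^2$ for small $|\vartheta|$. By Lemma 1, $K\ge cS-C\varepsilon^2$. Young's inequality absorbs the term $\varepsilon S^{1/2}$. Hence $Y=S+\varepsilon\vartheta^2$ satisfies

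$$
Y\le C\varepsilon^2+C\int_0^{\hat\tau}Y\,d\tau .
$$

Gronwall's inequality gives $Y\le C\varepsilon^2$. For small $\varepsilon$ the smallness conditions therefore never fail, and (18) follows. The argument up to time $\tau_1$ uses only $|r|<1$ on $[0,\tau_1]$. ∎

Combining (16) and (18) gives the d.c. law

$$
d\tilde N/dt=\varepsilon J\sin\theta+O(\varepsilon^2).
$$

After the transfer, $\theta=O(\varepsilon^{1/2})$. Thus no finite residual phase, of the kind tentatively interpreted as geometric in [1], survives in this limit.

Softness is essential for the noise bound. Suppose that a subcritical motion is stopped instantaneously at a point where $r\ne0$. The change of frame alters $\theta$ and the energy by $O(\varepsilon)$. Lemma 1 and (12) then give $\|\eta\|+|\dot\theta|=O(\varepsilon^{1/2})$ at later times. The phase therefore stays close to $\arcsin r$ for a time $c\varepsilon^{-1/2}$. By (16), the population changes by at least $c\varepsilon^{1/2}$ during that time. An abrupt stop thus leaves noise of at least $c\varepsilon^{1/2}$, against at most $C\varepsilon$ for a soft one.

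### 3.2. Critical velocity and the a.c. regime

The next result places no restriction on $r$.

**Theorem 2.** *For any protocol, every sequence $\varepsilon\to0$ has a subsequence along which $N_R(\tau/\varepsilon)$ converges locally uniformly to a Lipschitz function $n(\tau)$, with $n(0)=n_*(s_0)$. Take $(n(\tau),s(\tau))$ as the reference. Let $\tau_B\le\infty$ be the first time at which $|\Delta\mu|=\Omega$. For $\tau<\tau_B$ one has $\|\eta\|\to0$ and, almost everywhere,*

$$
n_\tau=0\quad\text{if }\Delta\mu\ne0,\qquad |n_\tau|\le J\quad\text{if }\Delta\mu=0. \tag{21}
$$

*Proof.* By Lemma 2 and (5), $\tilde N$ and $\bar E$ are uniformly Lipschitz in $\tau$. We choose a subsequence along which both converge, and put

$$
Q(\tau)=\lim\bar E-e(n(\tau),s(\tau)).
$$

Equation (14) gives $n(0)=n_*(s_0)$ and $Q(0)=0$. Lemma 1 gives

$$
\|\eta\|^2\le CQ+o(1), \tag{22}
$$

so $Q\ge0$. We will prove $Q_\tau\le CQ$ on any compact interval where $0<n<1$, $|\Delta\mu|<\Omega$ and $Q$ is small. On such an interval (10)–(12) apply.

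*Step 1: averaged equations.* Pass to a further subsequence. For $k=0,1$, let $\alpha_j^k$, $\beta_j^k$ and $\nu_j^k$ be the weak-* limits of $e^{ik\theta}\alpha_j$, $e^{ik\theta}\beta_j$ and $e^{ik\theta}\nu_j$, as bounded functions of $\tau$. The first two take values in the energy space and, by (4), vanish on the wall. Let $m$ be the weak-* limit of $e^{i\theta}$, so that $|m|\le1$.

Multiply (10) and (11) by $e^{ik\theta}$ and pass to the limit at fixed $\xi$. A total derivative $d/dt=\varepsilon\,d/d\tau$ of a bounded function tends to zero as a distribution. The terms with $\psi^0$ and $\dot\varphi_j$ also tend to zero. By (12) and (22), all nonlinear terms are bounded by $(CQ+o(1))\|\xi\|_2$. With $\lambda=k\Delta\mu$, we obtain for almost every $\tau$

$$
i\lambda\alpha_j^k=L_j^-\beta_j^k+O(Q),\qquad -i\lambda\beta_j^k=L_j^+\alpha_j^k+\nu_j^k\varphi_j+O(Q). \tag{23}
$$

The remainders are measured in $L^2$.

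*Step 2: absence of resonance.* By (8), $\beta_j^k\perp\varphi_j$ and $\langle\varphi_j,\alpha_j^k\rangle=O(Q)$. We may therefore replace $\alpha_j^k$ in (23) by its part $\alpha$ orthogonal to $\varphi_j$. Write $\beta=\beta_j^k$. Pair the first equation with $\beta$ and the second with $\alpha$, and add them. By (7),

$$
\Big(1-\frac{|\lambda|}\Omega\Big)\big(\langle\alpha,L_j^+\alpha\rangle+\langle\beta,L_j^-\beta\rangle\big)\le CQ\,(\|\alpha\|_2+\|\beta\|_2).
$$

Hence $\|\alpha_j^k\|+\|\beta_j^k\|\le CQ$. Pairing the second equation of (23) with $\varphi_j$ gives $|\nu_j^k|\le CQ$.

*Step 3: no heating.* These bounds have three consequences:

$$
\text{weak-*}\lim\langle x\rangle=X+O(Q),\qquad n_\tau=(J+J_1\Delta\mu)\,\mathrm{Im}\,m+O(Q),\qquad \Delta\mu\,m=O(Q). \tag{24}
$$

The first uses $k=0$. The second follows from (16), using $k=1$. The third is the limit of $\frac d{dt}e^{i\theta}=i(-\Delta\mu+\nu_R-\nu_L)e^{i\theta}$. Therefore

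$$
Q_\tau=s_\tau\big(\text{weak-*}\lim\langle x\rangle-X\big)-\Delta\mu\,n_\tau=O(Q).
$$

Since $Q(0)=0$, Gronwall's inequality and continuation give $Q\equiv0$. Then (22) gives $\|\eta\|\to0$, and (24) gives (21). By (21), $n$ takes only values that $n_*(s)$ has already taken. It therefore stays away from $0$ and $1$, and the argument extends to $\tau_B$. ∎

A condition on stationary states that guarantees $\tau_B=\infty$ is

$$
|\Delta\mu(n_*(s_1),s_2)|<\Omega(n_*(s_1),s_2)\quad\text{for all }s_1,s_2\text{ in the range of }s. \tag{B}
$$

For every $g>0$, it holds if the range of the shift is small enough. It excludes intrawell resonances such as those reported in [2].

**Corollary 1.**

*(a) If $\max|r|>1$, then $\liminf_{\varepsilon\to0}\sup_{t\le T}|N_R-n_*(s)|>0$. Condition (B) is not needed.*

*(b) Assume (B). Let $s$ be nonincreasing, and let $r>1$ on an interval $(\tau_c,\tau_c+\delta)$. Then every limit $n$ is constant for $\tau\ge\tau_c$ and does not exceed $n_*(s(\tau_c))$. If also $r<1$ on $[0,\tau_c)$, then*

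$$
\lim_{\varepsilon\to0}P=-\frac{1-2n_*(s(\tau_c))}{1-2n_*(s_0)} . \tag{25}
$$

*Proof.* (a) Otherwise some limit equals $n_*(s)$ on $[0,\mathcal T]$. Then $\Delta\mu=0$ there, and (21) gives $|r|\le1$.

(b) Let $d=n_*(s)-n$, so that $d(0)=0$. Where $d\ne0$, Eq. (21) gives $d_\tau=n_*'s_\tau\ge0$. Thus $d\ge0$, and $d$ stays positive once it is positive.

At almost every point of the set $\{d=0\}$ we have $n_\tau=n_*'s_\tau=rJ$. By (21), this set has measure zero in $(\tau_c,\tau_c+\delta)$. Hence $n$ is constant on that interval, $d$ becomes positive, and $n$ stays constant afterwards.

If $r<1$ before $\tau_c$, Theorem 1 and continuity give $n(\tau_c)=n_*(s(\tau_c))$. The limit is then independent of the subsequence, and (25) follows. ∎

Theorem 1 and part (a) show that (17) is the sharp threshold for adiabatic following at every $g>0$.

For the profile (2), $r$ is symmetric about $\mathcal T/2$. If $r$ exceeds one anywhere, it does so before the barrier reaches the trap center. Under (B), the limiting completeness therefore drops from $1$ directly to negative values as the velocity passes the threshold. This agrees in sign with the supercritical values of $P$ found in [1].

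### 3.3. The fastest inversion

**Corollary 2.** *Define*

$$
T_*=\frac{\mathcal T_*}\varepsilon=\int_{-s_0}^{s_0}\frac{ds}{v^{\rm crit}(s)} . \tag{26}
$$

*(a) For every $\mathcal T>\mathcal T_*$ there is a protocol with $|1-P|+A_d\le C\varepsilon$. Condition (B) is not needed.*

*(b) If $\mathcal T<\mathcal T_*$, every protocol satisfying (B), monotone or not, has $\limsup_{\varepsilon\to0}P<1$. In place of (B), it suffices that $\tau_B\ge\mathcal T$ for every limit in Theorem 2.*

*Proof.* (a) Choose a smooth function $r$ with compact support in $(0,\mathcal T)$, with $0\le r<1$ and $\int r\,d\tau=\mathcal T_*$. Solve

$$
s_\tau=-r(\tau)\,w(s),\qquad s(0)=s_0 . \tag{27}
$$

Then $s(\mathcal T)=-s_0$, and Theorem 1 applies.

(b) Define an increasing function $\Lambda$ by $\Lambda(n_*(s))=\int_s^{s_0}ds/w$. Its derivative is $1/J$, with $J$ taken on the equilibrium curve. By (21), $|d\Lambda(n)/d\tau|\le1$ almost everywhere. Thus $\Lambda(n(\mathcal T))\le\mathcal T<\mathcal T_*=\Lambda(n_*(-s_0))$ for every limit $n$. ∎

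The best motion therefore runs just below the local critical velocity, with short smooth ramps at both ends. Between the ramps $r$ can be held constant. The phase $\theta$ is then constant up to $O(\varepsilon^{1/2})$ over almost the whole transfer.

By Corollary 1(a), the profile (2) can be followed only if $\mathcal T\ge4s_0/w(0)$. In comparison, $\mathcal T_*=2s_0[1+O(s_0^2)]/w(0)$. For small shifts, the profiles (27) thus halve the transfer time while keeping the noise $O(\varepsilon)$.

For orientation, (17) can be evaluated in the Thomas-Fermi approximation. This estimate is formal and is not used in any proof. With local density $\rho$, the wall profile is $\sqrt\rho\,\tanh(\sqrt{g\rho}\,|x|)$. Then $J=\frac g2\int\rho^2\,dy\,dz$ and $|n_*'|=\int\rho\,dy\,dz$. For a cloud of half-length $R_x$, this gives

$$
v^{\rm crit}(s)\simeq\frac\varepsilon6(R_x^2-s^2),\qquad T_*\simeq\frac{12}{\varepsilon R_x}\,\mathrm{artanh}\frac{s_0}{R_x}.
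$$

### 3.4. Linear and nonlinear dynamics

**Proposition.** *Let $g=0$, and choose $s_0$ so that the ground state has a fixed imbalance $z(0)\in(0,1)$. Then $s_0\le C\varepsilon$. Consider shifts $x_0=s_0\sigma(t/T)$ with $T\ge1$ and a fixed shape $\sigma$ that has the regularity of a protocol. Any such shift with $P\ge0$ has $T\ge c/\varepsilon$. Its mean velocity $2s_0/T$ is therefore at most $C\varepsilon^2$.*

*Proof.* In the laboratory frame the ground-state energy is bounded uniformly in $s_0$ and $\varepsilon$. Hence $N_R\le C/s_0^2$, and $s_0$ is bounded.

Let $\psi$ and $E$ be the ground state and its energy in the barrier frame. Let $\varphi_j$ and $E_j$ be the normalized linear ground states of the isolated wells and their energies. Testing the eigenvalue equation with $e^{-x^2}p_j$ gives $(p_j,\psi^0)=O(\varepsilon)$. Testing it with $\varphi_j$ then gives

$$
(E_j-E)\langle\varphi_j,\psi\rangle=\tfrac12(p_j,\psi^0)=O(\varepsilon).
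$$

The function $\psi$ is positive, bounded in $\Sigma$, and has a fixed mass in each well. By compactness, $\langle\varphi_j,\psi\rangle\ge c$. Thus $E_R-E_L=O(\varepsilon)$. This difference vanishes at $s=0$, and its $s$-derivative is $\langle\varphi_R,x\varphi_R\rangle-\langle\varphi_L,x\varphi_L\rangle\ge c$. Hence $s_0\le C\varepsilon$.

For the stated shifts, $f$ has bounded total variation. The bound (4) and the identity (15) hold also at $g=0$. They give $|z(T)-z(0)|\le C\varepsilon(1+T)$, so $P\ge0$ requires $T\ge c/\varepsilon$. ∎

For $g>0$, Corollary 2 gives an inversion with error $O(\varepsilon)$ at a mean velocity of order $\varepsilon$. The velocity gain from repulsion is thus at least $c/\varepsilon$ and is unbounded as the link weakens.

In [1] the gain was attributed mainly to the increased penetrability of a smooth barrier, and it was expected to be suppressed for a sharp one. It persists even at zero barrier width. In this limit it comes from the length of the shift, which repulsion raises from $O(\varepsilon)$ to order one. The duration is at least of order $1/\varepsilon$ in both cases.

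## 4. Summary

Barrier-driven inversion was analyzed in the full 3D GPE, for a thin, weakly transparent barrier and arbitrary repulsion. The velocity (17) was proved to be the sharp threshold for adiabatic following. Below it, the transport is a d.c. Josephson process with error and noise $O(\varepsilon)$. Above it, under condition (B), the populations freeze and the completeness is given by (25). The time (26) is optimal among slow protocols that keep the bias below the Bogoliubov gap, and the profiles (27) approach it. The velocity gain over the ideal BEC is at least of order $1/\varepsilon$.

These are asymptotic mean-field results for a delta barrier, and the constants have not been evaluated. They give no numerical predictions for the broad, rather transparent barrier used in [1]. The borderline case $\max|r|=1$, the dynamics beyond the first Bogoliubov resonance, and protocols with fast modulation remain open.
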